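\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\E}{\mathbb{E}}

\title{Almost Envy-free Repeated Matching\\ on Every Interval and Beyond Binary Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In repeated two-sided matching, Gollapudi, Kollias, and Plaut showed that for symmetric binary valuations, an online algorithm can choose a maximum weight perfect matching in each round while keeping the cumulative matching \emph{envy-free up to one match} (EF1). We strengthen this theorem, with the same running time, so that EF1 holds on \emph{every interval} of rounds. If only cumulative EF1 is required, the two values may change arbitrarily from round to round. Both results extend, in polynomial time, to rounds in which every agent takes several distinct partners.

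We then ask whether symmetry alone suffices. It does not: we give fixed symmetric valuations with four values for which no sequence of perfect matchings stays EF1. However, when matches are made one at a time, all fixed symmetric valuations admit a sequence in which envy never exceeds the value of three matches. Without symmetry no constant bound holds, even for fixed binary valuations. In particular, EF1-over-time can be impossible, which answers the primary open question of Gollapudi et al.
\end{abstract}

\section{Introduction}

Platforms for rides, rentals, and freelance work match the same participants again and again, and participants on both sides care whom they get. Since the platform chooses the matches, it also chooses who is disappointed, and how often. Gollapudi, Kollias, and Plaut~\cite{GKP} proposed measuring this by envy. Their main theorem concerns valuations that are \emph{symmetric} (the two members of a pair value their match equally) and \emph{binary} (each value is $a$ or $1$). For these, they show that fairness and efficiency are compatible, even if preferences change adversarially.

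We have two goals. The first is to obtain a stronger fairness guarantee under weaker hypotheses. The second is to understand what symmetry provides when valuations are not binary.

\subsection{Repeated matching}

In each round, the platform observes the current valuations and irrevocably chooses a set of matches. The theorem of~\cite{GKP} evaluates fairness on the entire history since the first round. This lets old good fortune pay for new bad treatment. For example, suppose that for $L$ rounds agent 1 is the only one who likes agent 2, and that for the next $L$ rounds agent 3 likes agent 2 as well. The algorithm of~\cite{GKP} may give agent 2 to agent 3 in all of the last $L$ rounds. If agent 1 judges the platform by recent experience, her envy is proportional to $L$.

We remove this weakness. We also allow the stakes to vary between rounds, and we allow agents to serve several partners at once.

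\subsection{Fairness notions}

A matching is EF1 if any envy between two agents on the same side disappears once one match is deleted from the envied bundle~\cite{Budish,Lipton}. The paper~\cite{GKP} defines two repeated versions. In \emph{EF1-over-rounds}, each step is a perfect matching and every prefix must be EF1. In \emph{EF1-over-time}, each step is a single match and every prefix must be EF1. We add \emph{EF1-over-intervals}, in which every block of consecutive rounds must be EF1. This implies EF1-over-rounds.

\subsection{Our results}

\paragraph{EF1-over-intervals for dynamic, symmetric, and binary valuations.}
Under the hypotheses of~\cite{GKP}, we give an online algorithm that is EF1-over-intervals, chooses a maximum weight matching in each round, and takes $O(n^{2.5})$ time per round (Theorem~\ref{thm:main}). It follows that EF1 holds however each agent discounts the past or the future (Corollary~\ref{cor:discount}). A variant is EF1-over-rounds when each round has its own arbitrary pair of values. Both algorithms extend to rounds in which every agent takes $d$ distinct partners.

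\paragraph{Counterexamples.}
The most natural further step would be to drop the restriction to two values. With three values, maximum weight is incompatible with EF1, and no deterministic online algorithm achieves even EF1 alone (Proposition~\ref{prop:limits}). One might still hope that fixed symmetric valuations always admit an EF1-over-rounds sequence. We disprove this with an explicit instance that uses four values (Theorem~\ref{thm:static}). This also settles the existence question for general additive valuations, which is recorded as open in~\cite{CES}.

\paragraph{Beyond two values.}
Symmetry nevertheless gives a guarantee for arbitrary values. For all fixed symmetric valuations, we construct an infinite sequence of single matches in which envy can always be eliminated by adding one match to the envious agent and deleting two from the envied agent (Theorem~\ref{thm:three}). Each prefix is also Pareto optimal given the number of matches of each agent. Without symmetry, every sequence may be forced to reach arbitrarily large envy (Theorem~\ref{thm:asym}). Thus the primary open question of~\cite{GKP}, whether EF1-over-time is possible for all additive valuations, has a negative answer.

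\subsection{Related work}

\subsubsection{Fair division}

In one-sided problems, EF1 on every prefix has been studied by He et al.~\cite{He}, Cookson et al.~\cite{CES}, and Elkind et al.~\cite{Elkind}. It is impossible in general~\cite{He}, but possible for binary valuations~\cite{Aleksandrov} and for goods whose value is either zero or a common good-specific number~\cite{Elkind}. Our ledger rule is a two-sided relative of the ``serve the poorest agent'' rules behind these positive results. Amanatidis et al.~\cite{ALMT} treat personalized two-value instances. Online impossibility with three values is known in the one-sided setting~\cite{AGMP}, and Proposition~\ref{prop:limits}(iii) is an argument of the same kind.

Adams and Segal-Halevi~\cite{AS} study repeated assignment under ordinal balance conditions, and briefly consider a version for consecutive days. They show that their strongest condition cannot be maintained through four days. Theorem~\ref{thm:static} adapts that argument. Their obstruction quantifies over all valuations consistent with a ranking, whereas we need it to be enforced by a single symmetric cardinal instance.

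\subsubsection{Matching markets}

Freeman, Micha, and Shah~\cite{FMS} study EF1 on both sides of a one-shot many-to-many matching. They prove existence when each side has a common ranking, and they refute an ordinal strengthening of EF1 in general. Their counterexample uses the preferences of one side to force a block structure on the other, an idea we also use. A single round of Theorem~\ref{thm:main} gives a maximum weight EF1 matching in their model for symmetric binary valuations, when the sides and the degrees are equal.

For fractional matchings, envy-freeness and Pareto optimality are compatible for symmetric binary valuations~\cite{BM}, but not for three values or for asymmetric binary valuations~\cite{TV}. We know of no earlier improvement of the main theorem of~\cite{GKP}.

Our proofs use several familiar tools: bounding envy by price differences~\cite{BKV,HS}, a convex program in the spirit of Eisenberg and Gale~\cite{EG}, and earliest-deadline scheduling as in the quota method and the chairman assignment problem~\cite{BY,LL,Tijdeman}. Fairness up to adding and deleting items appears in~\cite{BK}.

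\medskip
Section~\ref{sec:model} gives the model, and Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:counter} contains the symmetric counterexamples. Section~\ref{sec:beyond} treats arbitrary symmetric valuations, and Section~\ref{sec:asym} treats asymmetric ones.

\section{Model}\label{sec:model}

The two sides of the market are $N$ and $M$, with $|N|=|M|=n$. A \emph{matching} $X$ is a multiset of pairs, each with one member from each side. The \emph{bundle} $X_i$ is the multiset of partners of agent $i$. Valuations are nonnegative and additive. For $i,j$ on the same side, the \emph{envy} of $i$ toward $j$ is $v_i(X_j)-v_i(X_i)$.

\begin{definition}
A matching is \emph{EF1} if, whenever the envy of $i$ toward $j$ is positive, deleting some single match from $X_j$ makes it nonpositive.
\end{definition}

\subsection{Repeated matching}

At step $t=1,2,\dots$, agent $i$ has value $v_i^t(\ell)$ for agent $\ell$ on the other side, and a set $x^t$ of pairs is matched. Let $x_i^t$ be the set of $i$'s partners at this step. For an interval $I$ of steps, $X^I$ consists of the matches made during $I$, and $X^t=X^{[1,t]}$. Each match is valued at the time it is made:
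\[
v_i(X_j^I)=\sum_{t\in I}\ \sum_{\ell\in x_j^t}v_i^t(\ell).
\]
Valuations are \emph{static} if they do not depend on $t$, and \emph{dynamic} if they may change arbitrarily, possibly in response to earlier matches.

They are \emph{symmetric} if $v_i^t(\ell)=v_\ell^t(i)$ always holds. We then write $w^t(i,\ell)$ for this number, and the \emph{weight} of $x^t$ is the sum of $w^t$ over its pairs. Symmetric valuations are \emph{two-valued} if each step comes with numbers $0\le a_t<b_t$ such that $w^t(i,\ell)\in\{a_t,b_t\}$ for all pairs. The \emph{gap} is $g_t=b_t-a_t$. The binary valuations of~\cite{GKP} have $a_t=a$ and $b_t=1$ for all $t$.

A \emph{round of capacity $d$}, for $1\le d\le n$, is a set of pairs in which every agent has exactly $d$ distinct partners. Unless stated otherwise the capacity is $1$, so that rounds are perfect matchings as in~\cite{GKP}.

\begin{definition}
A sequence of rounds is \emph{EF1-over-rounds} if every $X^t$ is EF1, and \emph{EF1-over-intervals} if $X^I$ is EF1 for every finite interval $I$. An infinite sequence of single matches is \emph{EF1-over-time} if every $X^t$ is EF1.
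\end{definition}

\section{EF1 for dynamic, symmetric, and two-valued valuations}\label{sec:main}

This section proves the following theorem.

\begin{theorem}\label{thm:main}
Let valuations be dynamic, symmetric, and two-valued, and let the capacities $d_t$ be arbitrary. Algorithm~\ref{alg:main} uses no information about future steps, and chooses a maximum weight round at every step. It takes polynomial time per step, and $O(n^{2.5})$ time when $d_t=1$. Furthermore:
\begin{enumerate}
\item[(a)] With the queue rule, it is EF1-over-intervals whenever the gap $g_t$ is constant. In particular, this holds for binary valuations.
\item[(b)] With the ledger rule, it is EF1-over-rounds for arbitrary $a_t$ and $b_t$.
\end{enumerate}
\end{theorem}

\subsection{Algorithm setup}

Fix a step $t$ and write $d=d_t$. Call a pair \emph{good} if its value is $b_t$, and \emph{bad} otherwise. Let $\gamma(i,\ell)$ be $1$ for good pairs and $0$ for bad pairs. All rounds have $nd$ pairs, so a round has maximum weight exactly when it has the most good pairs. For a round $x$ and agents $i,j$ on the same side, let
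\[
\delta_{ij}=\sum_{\ell\in x_j}\gamma(i,\ell)-\sum_{k\in x_i}\gamma(i,k).
\]
Since $|x_i|=|x_j|$, this round adds $g_t\delta_{ij}$ to the envy of $i$ toward $j$.

\begin{lemma}\label{lem:prices}
There are integers $p_i$, for $i\in N\cup M$, such that every maximum weight round $x$ satisfies
\[
\gamma(i,\ell)\ge p_i+p_\ell\ \text{ for }\{i,\ell\}\in x,
\qquad
\gamma(i,\ell)\le p_i+p_\ell\ \text{ for }\{i,\ell\}\notin x.
\]
\end{lemma}

\begin{proof}
Consider maximizing $\sum\gamma(i,\ell)x_{i\ell}$ subject to $0\le x_{i\ell}\le1$ and all degrees being $d$. The dual minimizes $d\sum p_i+\sum z_{i\ell}$ subject to $p_i+p_\ell+z_{i\ell}\ge\gamma(i,\ell)$ and $z\ge0$. The constraint matrix is totally unimodular, so both programs have integral optimal solutions, which can be found in polynomial time~\cite{Schrijver}. Fix an integral dual optimum. The stated inequalities follow from complementary slackness.
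\end{proof}

We call $p_i$ the \emph{price} of $i$, and $\pi_i=\sum_{\ell\in x_i}p_\ell$ her \emph{spending} in the round $x$. Each agent enters the step with an \emph{offset} $\theta_i$, and her \emph{score} is $y_i=\theta_i+\pi_i$. Offsets are set by one of two rules.

\begin{itemize}
\item \textbf{Queue rule.} Each side stands in a queue, initially in any order. The offset $\theta_i$ is the number of agents ahead of $i$, divided by $n$. After the round, each queue is sorted by increasing score. Scores on a side are distinct, because their fractional parts are distinct.
\item \textbf{Ledger rule.} Each agent has a balance $P_i$, initially $0$, and $\theta_i=P_i/g_t$. After the round, $P_i$ increases by $g_t\pi_i$.
\end{itemize}

\begin{algorithm}[htb]
\begin{algorithmic}[1]
\For{$t=1,2,\dots$}
  \State compute a maximum weight round $x$, and prices as in Lemma~\ref{lem:prices}
  \While{some $i,j$ on the same side have $\delta_{ij}>0$ and $y_j-y_i>1$}
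    \State pick $\ell\in x_j\setminus x_i$ with $\gamma(i,\ell)=1$, and $k\in x_i\setminus x_j$ with $\gamma(i,k)=0$
    \State replace $\{i,k\},\{j,\ell\}$ by $\{i,\ell\},\{j,k\}$ in $x$ \Comment{prices and offsets stay fixed}
  \EndWhile
  \State confirm $x^t\gets x$, and update the queues or balances
\EndFor
\end{algorithmic}
\caption{Repeated matching for dynamic, symmetric, and two-valued valuations.}
\label{alg:main}
\end{algorithm}

\subsection{Proof intuition}

The swap is the one used in~\cite{GKP}, but it is triggered by scores instead of accumulated envy. In a maximum weight round, envy is bounded by a difference in spending. A swap moves one unit of spending between two agents and, by symmetry, changes no spending on the other side. Thus both sides can be balanced at once.

Under the queue rule, $i$ can gain envy toward $j$ only in a round in which she overtakes $j$. Whenever $j$ overtakes $i$, that envy drops by at least as much. Overtakings alternate, so envy stays bounded on every interval.

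\subsection{Swaps preserve maximum weight}

\begin{lemma}\label{lem:swap}
Let $x$ be a maximum weight round, and let $i,j$ be on the same side.
\begin{enumerate}
\item[(i)] We have $\delta_{ij}\le\pi_j-\pi_i$.
\item[(ii)] If $\delta_{ij}>0$, then $k$ and $\ell$ as in Algorithm~\ref{alg:main} exist, and the swap yields a maximum weight round. Moreover, $\gamma(j,\ell)=1$, $\gamma(j,k)=0$, $p_i=p_j$, and $p_\ell=p_k+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Common partners cancel in $\delta_{ij}$ and in $\pi_j-\pi_i$, and $|x_j\setminus x_i|=|x_i\setminus x_j|$. By Lemma~\ref{lem:prices},
\[
\delta_{ij}\le\sum_{\ell\in x_j\setminus x_i}(p_i+p_\ell)-\sum_{k\in x_i\setminus x_j}(p_i+p_k)=\pi_j-\pi_i .
\]
If $\delta_{ij}>0$, then $i$ has more good pairs with $x_j\setminus x_i$ than with $x_i\setminus x_j$. These sets have equal size, so $\ell$ and $k$ exist. The pairs $\{i,\ell\}$ and $\{j,k\}$ are not in $x$, so the swap yields a round.

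The number of good pairs changes by $1+\gamma(j,k)-\gamma(j,\ell)\ge0$. It cannot increase, so $\gamma(j,\ell)=1$, $\gamma(j,k)=0$, and the new round has maximum weight. Each of the four pairs belongs to exactly one of two maximum weight rounds, so both inequalities of Lemma~\ref{lem:prices} apply to it. Hence $p_i+p_\ell=p_j+p_\ell=1$ and $p_i+p_k=p_j+p_k=0$.
\end{proof}

\subsection{The loop terminates}

\begin{lemma}\label{lem:time}
The while loop makes at most $4n^2(d+1)^2$ swaps. When $d=1$, the whole step can be implemented in time $O(n^{2.5})$.
\end{lemma}

\begin{proof}
Let $h_i$ be the number of good pairs of $x$ containing $i$. By Lemma~\ref{lem:swap}, a swap raises $y_i$ and $h_i$ by one, lowers $y_j$ and $h_j$ by one, and changes no other score or count. So each score $y_i$ stays in the fixed set $Y_i=\{y_i-h_i+q: q=0,\dots,d\}$.

For every agent $i$, place a token on each $z\in Y_i$ with $z\le y_i$. There are at most $2n(d+1)$ tokens and at most $2n(d+1)$ positions. A swap moves one token from $y_j$ down to $y_i+1<y_j$. This proves the first claim.

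Now let $d=1$. Find a maximum matching of good pairs in time $O(n^{2.5})$~\cite{HK}, and complete it arbitrarily. By K\H{o}nig's theorem, the indicator of a minimum vertex cover of the good pairs is an optimal dual solution. It can be computed in $O(n^2)$ further time.

Call an agent \emph{unhappy} if her match is bad. Here $\delta_{ij}>0$ means that $i$ is unhappy and forms a good pair with $j$'s partner. In that case, Lemma~\ref{lem:swap} shows that $j$'s match is good and that $\pi_j-\pi_i=1$. Hence two unhappy agents never form a good pair, and the test $y_j-y_i>1$ reduces to $\theta_j>\theta_i$.

First perform the swaps with $i,j\in N$. Each unhappy $i\in N$ scans her good pairs $\{i,\ell\}$, resuming where she last stopped, and swaps if $\ell$'s partner has a larger offset. During this phase, such an $\ell$ stays happy and her partner's offset only decreases. So no pair needs a second look, and the phase takes $O(n^2)$ time.

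Then do the same for $M$. A swap between $i,j\in M$ does not change which members of $N$ are unhappy. Also, $i$ is unhappy before the swap and $j$ is unhappy after it, so neither forms a good pair with an unhappy member of $N$. The second phase therefore creates no new swap for $N$.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:swap} and~\ref{lem:time} give maximum weight and the running time. Use a superscript $t$ for quantities in the confirmed round $x^t$. For all $i,j$ on the same side,
\begin{equation}\label{eq:key}
\delta_{ij}^t\le\pi_j^t-\pi_i^t,
\qquad\text{and}\qquad
\delta_{ij}^t>0\ \Longrightarrow\ y_j^t-y_i^t\le1 .
\end{equation}
Note also that if $\delta_{ij}^t>0$, then $x_j^t$ contains a match worth $b_t\ge g_t$ to $i$. Fix distinct $i$ and $j$ on the same side.

\textbf{Part (a).} Let $\phi^t$ be $1$ if $i$ is ahead of $j$ after step $t$, and $0$ otherwise. We claim that
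\[
\delta_{ij}^t\le\phi^t-\phi^{t-1}.
\]
Suppose $\delta_{ij}^t>0$. By~\eqref{eq:key}, the integer $\pi_j^t-\pi_i^t$ is at least $1$ and at most $1+\theta_i^t-\theta_j^t<2$. So it equals $1$, which gives $\delta_{ij}^t=1$ and $\theta_j^t<\theta_i^t$. Thus $\phi^{t-1}=0$. Also $y_j^t-y_i^t=1+\theta_j^t-\theta_i^t>0$, so $\phi^t=1$, and the claim holds.

If $\delta_{ij}^t\le0$, the claim could fail only when $\delta_{ij}^t=0$, $\phi^{t-1}=1$, and $\phi^t=0$. But the first two conditions give $\pi_j^t\ge\pi_i^t$ and $\theta_j^t>\theta_i^t$, so $\phi^t=1$. This proves the claim.

Summing over any interval $I$ gives
\begin{equation}\label{eq:interval}
\sum_{t\in I}\delta_{ij}^t\le1 .
\end{equation}
So if the gap is always $g$, the envy of $i$ toward $j$ in $X^I$ is at most $g$. If it is positive, then $\delta_{ij}^s>0$ for some $s\in I$, and deleting a match of value $b_s\ge g$ eliminates it.

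\textbf{Part (b).} Let $e^t=\sum_{s\le t}g_s\delta_{ij}^s$ be the envy in $X^t$, and let $P^t$ denote the balances after step $t$. By~\eqref{eq:key}, $e^t\le P_j^t-P_i^t$ for all $t$. Suppose $e^t>0$, and let $s\le t$ be the last step with $\delta_{ij}^s>0$. Since $y^s=P^s/g_s$, the second part of~\eqref{eq:key} gives
\[
e^t\le e^s\le P_j^s-P_i^s\le g_s\le b_s .
\]
Deleting a match of value $b_s$ from $x_j^s$ eliminates the envy.
\end{proof}

The interval guarantee also covers agents who weight time unevenly, without the algorithm knowing the weights.

\begin{corollary}\label{cor:discount}
In Theorem~\ref{thm:main}(a), fix $T$, and let each agent $i$ have weights $\lambda_i^1,\dots,\lambda_i^T\ge0$ that first weakly increase and then weakly decrease (either part may be empty). Then $X^T$ is EF1 for the valuations $\lambda_i^tv_i^t$.
\end{corollary}

\begin{proof}
The weighted envy of $i$ toward $j$ is $g\int_0^\infty\sum_{t:\lambda_i^t>z}\delta_{ij}^t\,dz$. If it is positive, choose $s$ to maximize $\lambda_i^s$ subject to $\delta_{ij}^s>0$. Each sum is over an interval, so it is at most $1$ by~\eqref{eq:interval}. It is at most $0$ for $z\ge\lambda_i^s$. So the envy is at most $g\lambda_i^s$, and $x_j^s$ contains a match of weighted value $\lambda_i^sb_s\ge g\lambda_i^s$.
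\end{proof}

\section{Counterexamples}\label{sec:counter}

We first check that the two parts of Theorem~\ref{thm:main} cannot be merged, and that the theorem fails with three values.

\begin{proposition}\label{prop:limits}
The following hold for symmetric valuations with $n=2$.
\begin{enumerate}
\item[(i)] EF1-over-intervals can be impossible for two-valued valuations with a varying gap.
\item[(ii)] For static values in $\{0,1,2\}$, EF1-over-rounds can be incompatible with maximum weight.
\item[(iii)] For dynamic values in $\{0,1,3\}$, no deterministic online algorithm is EF1-over-rounds.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N=\{1,3\}$ and $M=\{2,4\}$, and let all pairs containing agent 4 have value $0$. We describe a step by $(w(1,2),w(3,2))$, and say that the partner of agent 2 \emph{wins}.

(i) Use $(3,3),(1,1),(3,3),(1,1)$. EF1 on intervals of length two forces the winner to alternate. The totals are then $6$ and $2$, which is not EF1.

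(ii) Use $(2,1)$ at every step. Maximum weight makes agent 1 win twice, which is not EF1.

(iii) Start with $(1,1)$, and assume by symmetry that agent 1 wins. Continue with $(3,1),(3,3),(3,1)$. EF1 forces the winners to be $3,1,3$, in that order. Now each member of $N$ has envy $2$ toward the other. Whoever loses a final step $(3,3)$ has envy $5$, which exceeds the value of every match.
\end{proof}

These examples rely on efficiency or on changing valuations. The next one relies on neither. The preferences of $M$ force two groups in $N$ to receive exactly the same partners in aggregate. Each group then imposes its own balance conditions, and these conflict as in the argument of Adams and Segal-Halevi~\cite{AS}.

\begin{theorem}\label{thm:static}
There are static symmetric valuations with values in $\{0,1,10,100\}$ for which no sequence of perfect matchings is EF1-over-rounds.
\end{theorem}

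\begin{proof}
Let $n=68$. Split $N$ into groups $A$ and $B$ of $34$ agents each. Split $M$ into four groups, with sizes and values as follows.
\[
\begin{array}{c|cccc}
 & L_1 & L_2 & L_3 & L_4\\
\text{size} & 8 & 3 & 6 & 51\\ \hline
A & 100 & 100 & 100 & 1\\
B & 10 & 1 & 0 & 0
\end{array}
\]
Let $G=L_1\cup L_2\cup L_3$, so $|G|=17$. Suppose that $X^4$, $X^6$, and $X^8$ are all EF1.

We use one observation. Suppose agent $i$ values each member of a set $S$ at $\alpha$, and every other possible partner at $\beta$, where $\alpha>2\beta$. Then in an EF1 matching with equal bundle sizes, no agent has at least two more matches in $S$ than $i$ does. Otherwise $i$'s envy would be at least $2(\alpha-\beta)>\alpha$.

\textbf{Claim 1: for $t\in\{4,6,8\}$, every agent in $M$ has exactly $t/2$ matches in $A$ and $t/2$ in $B$ under $X^t$.} The observation applies to every agent in $M$, with $S=A$. So their numbers of matches in $A$ differ by at most one. The average is $34t/68=t/2$, which is an integer.

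\textbf{Claim 2: every agent in $A$ has exactly one match in $G$ during rounds $5$--$8$.} The observation applies to every agent in $A$, with $S=G$. By Claim 1, $A$ has $34$ matches with $G$ after round $4$, and $68$ after round $8$. So each member has exactly one after round $4$, and exactly two after round $8$.

\textbf{Claim 3: no agent in $N$ has two matches in $L_1\cup L_2$ under $X^6$.} By Claim 1, $B$ has $3\cdot11=33$ such matches. So some member of $B$ has none, and her bundle is worth $0$ to her. A bundle with two such matches would violate EF1 for her.

\textbf{Claim 4: all but two agents in $A$ have a match in $L_1$ under $X^8$.} By Claim 1, each of $A$ and $B$ has $4\cdot8=32$ matches with $L_1$. So some member of $B$ has none, and her bundle is worth at most $8$ to her. A bundle with two matches in $L_1$ would be worth at least $10$ to her after any one deletion. Hence the $32$ matches of $A$ with $L_1$ belong to distinct agents.

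By Claim 1, $A$ has exactly three matches with $L_2$ during rounds $5$ and $6$. By Claim 3, they belong to three distinct agents, none of whom has a match in $L_1$ by round $6$. By Claim 4, at least one of these agents is matched to $L_1$ in round $7$ or $8$. She then has two matches in $G$ during rounds $5$--$8$, contradicting Claim 2.
\end{proof}

\section{Beyond two values}\label{sec:beyond}

We now make one match per step, as in EF1-over-time. In this model, symmetry alone keeps envy bounded independently of the number of agents and the number of steps.

\begin{theorem}\label{thm:three}
For any static symmetric valuations that are not identically zero, there is an infinite sequence of single matches, each of positive value, with the following properties for every $t$.
\begin{enumerate}
\item[(a)] For all $i,j$ on the same side, there are an agent $q$ on the other side and a collection $R$ of at most two matches in $X_j^t$ such that
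\[
v_i(X_i^t)+v_i(q)\ge v_i(X_j^t\setminus R).
\]
In particular, the envy of $i$ never exceeds $3\max_\ell v_i(\ell)$.
\item[(b)] $X^t$ is Pareto optimal among matchings that give each agent the same number of matches as $X^t$.
\end{enumerate}
Every agent who values some partner positively is matched infinitely often.
\end{theorem}

Agents whose values are all zero will never be matched. They neither envy nor are envied, so we discard them. The proof will not need the sides to have equal size.

We first find one price per agent that makes both sides of a fractional market envy-free at once. We then schedule its matches so that all agents spend at nearly the same pace.

\begin{lemma}\label{lem:market}
There are prices $u_i>0$, a forest $F$ of pairs, and rates $r_{i\ell}=r_{\ell i}>0$ for $\{i,\ell\}\in F$ such that:
\begin{enumerate}
\item[(i)] $w(i,\ell)\le u_iu_\ell$ for all pairs, with equality on $F$;
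\item[(ii)] $\sum_{\ell:\{i,\ell\}\in F}r_{i\ell}u_\ell=1$ for every agent $i\in N\cup M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Minimize $\sum_i u_i$ over $u\ge0$, subject to $u_iu_\ell\ge w(i,\ell)$ for all pairs. The minimum is attained by compactness. All $u_i$ are positive, since each agent belongs to a pair of positive value.

In the variables $z_i=\log u_i$, we are minimizing $\sum_ie^{z_i}$ subject to the linear constraints $z_i+z_\ell\ge\log w(i,\ell)$, one for each pair of positive value. The Karush--Kuhn--Tucker conditions give multipliers $\mu_{i\ell}\ge0$, supported on tight pairs, with $\sum_\ell\mu_{i\ell}=u_i$ for every agent $i$.

If the support contains a cycle, that cycle is even. Alternately add and subtract the same amount along it until some multiplier vanishes; this preserves all of the sums. Repeating gives a forest $F$. Finally, set $r_{i\ell}=\mu_{i\ell}/(u_iu_\ell)$.
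\end{proof}

For the scheduling step, a \emph{stream} with rate $r>0$ and size $u>0$ consists of jobs $k=1,2,\dots$, each of size $u$. Job $k$ has release time $(k-1)/r$ and deadline $k/r$.

\begin{lemma}\label{lem:schedule}
Consider finitely many streams with rates $r_\ell$ and sizes $u_\ell$, and let $\rho=\sum_\ell r_\ell u_\ell>0$. Each job can be assigned a time between its release time and its deadline so that, for every $\tau\ge0$:
\begin{enumerate}
\item[(i)] the jobs with time less than $\tau$ have total size at least $\rho\tau$;
\item[(ii)] the jobs with time at most $\tau$ have total size at most $\rho\tau$ after deleting at most one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
We assign jobs one by one. Let $C$ be the total size assigned so far, and let $D$ be the earliest deadline of an unassigned job.
\begin{itemize}
\item If $D\le C/\rho$, assign time $D$ to an unassigned job with deadline $D$.
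\item Otherwise, let $s=C/\rho$. Among the unassigned jobs released by time $s$, assign time $s$ to one with the earliest deadline. Call this job \emph{early}.
\end{itemize}
In the second case a job is available, because the jobs released by time $s$ have total size $\sum_\ell(\lfloor sr_\ell\rfloor+1)u_\ell>\rho s=C$.

The assigned time is always $\min(D,C/\rho)$, so times are nondecreasing. They are unbounded, since only finitely many jobs are released by any given time. They never pass the deadline of an unassigned job. Hence every job receives a time between its release time and its deadline.

For (i), consider the first job that receives a time of at least $\tau$. Just before it is assigned, $C/\rho\ge\tau$, and $C$ is the total size of the jobs with time less than $\tau$.

For (ii), consider the jobs with time at most $\tau$. If all have deadline at most $\tau$, then stream $\ell$ contributes at most $\tau r_\ell$ of them, and we are done. Otherwise, let $J$ be the last one assigned whose deadline exceeds $\tau$. Then $J$ is early, with some time $s\le\tau$, and the jobs assigned before it have total size $\rho s$.

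Each job assigned after $J$ with time at most $\tau$ has deadline at most $\tau$. It was released after $s$, since otherwise it would have been preferred to $J$. Stream $\ell$ has at most $(\tau-s)r_\ell$ jobs with release time after $s$ and deadline at most $\tau$. So the total size without $J$ is at most $\rho s+\rho(\tau-s)=\rho\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Take $u$, $F$, and $r$ from Lemma~\ref{lem:market}, and root each tree of $F$. For each agent $i$ with children, apply Lemma~\ref{lem:schedule} with one stream of rate $r_{i\ell}$ and size $u_\ell$ for each child $\ell$. Each job of that stream represents a match $\{i,\ell\}$. List all jobs by time, breaking ties arbitrarily.

Only finitely many jobs precede any time, so this is a sequence of matches. Every match has positive value. By Lemma~\ref{lem:market}(ii), every agent lies on an edge of $F$, and so is matched infinitely often.

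Fix $t\ge1$, let $X=X^t$, and let $\tau$ be the time of the $t$th job. Then $X$ contains every job with time less than $\tau$, and no job with time greater than $\tau$. Write $u(\cdot)$ for the total price of a bundle.

Consider an agent $i$ with parent $q$. The matches $\{i,q\}$ respect their release times and deadlines, so $X$ contains between $\tau r_{iq}-1$ and $\tau r_{iq}+1$ of them. The streams of $i$'s children have $\rho=1-r_{iq}u_q$, which is zero if she has no children. Lemma~\ref{lem:schedule} therefore gives
\begin{equation}\label{eq:spend}
u(X_i)+u_q\ge\tau
\qquad\text{and}\qquad
u(X_i\setminus R_i)\le\tau,
\end{equation}
where $R_i$ contains at most one match with her parent and at most one with a child. If $i$ is a root, then $\rho=1$, and~\eqref{eq:spend} holds with $q$ any neighbor of $i$ in $F$.

For $j$ on the same side as $i$, Lemma~\ref{lem:market}(i) and~\eqref{eq:spend} give
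\[
v_i(X_j\setminus R_j)\le u_i\,u(X_j\setminus R_j)\le u_i\tau\le u_i\big(u(X_i)+u_q\big)=v_i(X_i)+v_i(q).
\]
This proves (a). For (b), let $Y$ give each agent the same number of matches as $X$. Then
\[
\sum_{i\in N}\frac{v_i(Y_i)}{u_i}\le\sum_{\ell\in M}u_\ell|Y_\ell|=\sum_{\ell\in M}u_\ell|X_\ell|=\sum_{i\in N}\frac{v_i(X_i)}{u_i}.
\]
So $Y$ cannot help one member of $N$ without hurting another. The same argument applies to $M$.
\end{proof}

\section{Beyond symmetric valuations}\label{sec:asym}

Theorem~\ref{thm:three} fails for asymmetric valuations, whatever constant replaces $3$. In the instance below, the two members of each pair have opposite opinions of their match. Average envy is then zero, so any variation among bundles must create positive envy.

\begin{theorem}\label{thm:asym}
For every positive multiple $m$ of $8$, there is an instance with static $\{0,1\}$ valuations in which every matching with exactly $nm/8$ matches has envy at least $\sqrt m/128$ for some pair of agents. In particular, for $m>128^2$, no sequence is EF1-over-time.
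\end{theorem}

\begin{proof}
Let $H$ be the set of vectors in $\{-1,1\}^m$ with sum zero, and let $n=m|H|$. The side $N$ has $m$ agents of each type $h\in H$. The side $M$ consists of $m$ classes of equal size. For $i$ of type $h$ and $\ell$ in class $k$, set
\[
v_i(\ell)=\frac{1+h_k}{2},\qquad v_\ell(i)=\frac{1-h_k}{2}.
\]
The two values of a pair sum to $1$, and every agent has average value $1/2$ to the other side.

Let $X$ have $nm/8$ matches. Let $e_{ij}$ be the envy of $i$ toward $j$, and let $c\ge0$ be the maximum envy. We may assume $c\le m/32$, since otherwise we are done.

\textbf{Bundles look alike.} Let $U_N$ and $U_M$ be the average utilities on the two sides, so $U_N+U_M=m/8$. For each $j\in N$, averaging over $i\in N$ gives $|X_j|/2-U_N\le c$, and likewise on $M$. Averaging over $j$ shows that $U_N,U_M\ge m/16-c$, and hence that $U_N,U_M\le m/16+c$. So every bundle has size at most $m/8+4c\le m/4$.

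Let $i,j,j'$ be independent uniform members of $N$. Then $\E e_{ij}=m/16-U_N\ge-c$, so $\E|e_{ij}|=2\E\max(e_{ij},0)-\E e_{ij}\le3c$. Therefore
\begin{equation}\label{eq:alike}
\E\,|v_i(X_j)-v_i(X_{j'})|\le6c .
\end{equation}

\textbf{Bundles must differ.} Let $z_{jk}$ be the number of $j$'s matches in class $k$. Let $k,k'$ be a uniformly random pair of distinct classes. Each $j$ has $z_{jk}=0$ for at least $3m/4$ classes, so
\[
\E|z_{jk}-z_{jk'}|\ge\frac{2\,\E|X_j|\cdot(3m/4)}{m(m-1)}\ge\frac3{16}.
\]
Each class takes part in at most $(n/m)(m/4)=n/4$ matches. So for fixed $k,k'$, the variable $Z_j=z_{jk}-z_{jk'}$ is zero for at least half of the agents $j$. Hence $\E|Z_j-Z_{j'}|\ge2\Pr[Z_j=0]\,\E|Z_j|\ge\E|Z_j|$. Writing $\zeta_k=z_{jk}-z_{j'k}$ and averaging over $k,k'$, we obtain $\E|\zeta_k-\zeta_{k'}|\ge3/16$.

We can generate the type of $i$ by pairing up the $m$ classes uniformly at random, and then giving opposite signs to the two classes of each pair, independently and uniformly. Given $j$, $j'$, and the pairing, $v_i(X_j)-v_i(X_{j'})$ is a constant plus $\frac12\sum\pm(\zeta_k-\zeta_{k'})$, summed over the $m/2$ pairs. The sum is symmetric about zero, so dropping the constant cannot increase the expected absolute value.

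Khintchine's inequality~\cite{Szarek} states that $\E|\sum_s\pm\alpha_s|\ge\|\alpha\|_2/\sqrt2$ for independent uniform signs. With $m/2$ terms, this is at least $\|\alpha\|_1/\sqrt m$. Thus
\[
\E\,|v_i(X_j)-v_i(X_{j'})|\ge\frac1{2\sqrt m}\cdot\frac m2\cdot\frac3{16}=\frac{3\sqrt m}{64}.
\]
Together with~\eqref{eq:alike}, this gives $c\ge\sqrt m/128$. Finally, every infinite sequence of single matches has a prefix with $nm/8$ matches, and EF1 requires $c\le1$.
\end{proof}

\section{Conclusion}

For symmetric valuations with two values, maximum weight is compatible with EF1 on every interval when the gap is constant, and on every prefix when it is not. With three values these guarantees fail, and with four values EF1-over-rounds can fail even for static valuations. For single matches and static valuations, symmetry keeps envy within three matches, while no constant bound holds in general.

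We leave three questions about static symmetric valuations unresolved. First, can Theorem~\ref{thm:three} be improved to EF1-over-time? Our counterexample for symmetric valuations needs perfect matchings, so it does not rule this out. Second, does a constant bound on envy hold when each step must be a perfect matching? Third, is EF1-over-rounds always possible with three values, if efficiency is not required?

\end{document}
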